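\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\Arch}{\mathcal{A}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\Bit}{\mathbb{Z}_2}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\hd}[1]{\langle #1\rangle}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\fine}[1]{[\![#1]\!]}
\begin{document}

\title{Distributed Implementability up to Bisimilarity is Undecidable,
for CCSP and for Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Distributed Implementability up to Bisimilarity}
\institute{}
\maketitle

\begin{abstract}
Olderog's Petri net semantics of CCSP has two properties: (1) the net is
bisimilar to the interleaving behaviour of the process, and (2) it displays the
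intended concurrency. Given a finite behaviour and a distribution of its actions
over components, is there any system with both properties? This is the synthesis
problem modulo bisimulation, left open by Castellani, Mukund and Thiagarajan in
1999 and by Mukund in 2002.

\hspace{2em}This paper shows that the problem is undecidable for three
components, in both of its standard forms: for parallel compositions of
finite-state processes, and for safe Petri nets, or asynchronous automata.
Allowing infinite components does not help. For parallel compositions the result
holds for every equivalence between bisimilarity and failures equivalence. There
the number three is optimal: I show that with two components the problem is
decidable up to bisimilarity.
\end{abstract}

\section{Introduction}

The language CCSP combines operators of CCS and CSP\@. Its expressions denote
transition systems, in which parallel activity is interleaved, and also Petri
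nets, in which it remains visible. Olderog \cite{Old91} asked two things of a
net semantics.
\begin{itemize}
\item \emph{Retrievability}. The firing behaviour of the net must be strongly
  bisimilar to the interleaving behaviour of the process.
\item \emph{Concurrency}. Activities that are meant to be independent must be
  independent in the net.
\end{itemize}
He proved that his semantics delivers both. Van Glabbeek \cite{vG15}
strengthened the second result by means of structure preserving bisimilarity.
His leading criterion was that correctness should be judged in branching time,
where phenomena like deadlock can be seen.

These theorems start from an expression that already shows its parallel
components. A designer often starts at the other end, with a global description
of the desired behaviour and a list of the components that take part in each
action. The question is then whether retrievability and concurrency can be had
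together at all. Here I show that in branching time no algorithm can tell.

\subsection{Distributed implementability}

An \emph{architecture} gives each of $n$ components an alphabet. An action is
performed jointly by all components that have it in their alphabet. Two kinds of
implementation of an architecture are standard \cite{Mu02}.
\begin{itemize}
\item A \emph{product} is a CCSP process $P_1\|\cdots\|P_n$ with sequential
  components of the given alphabets. The partners in a joint action agree on
  the action, and learn nothing else about each other.
\item A \emph{net over the architecture} is a safe Petri net with one token per
  component. The partners in a joint action may inspect each other's states and
  correlate their moves. These nets are Zielonka's asynchronous automata
  \cite{Zi87}.
\end{itemize}
The \emph{implementability problem} asks whether a given finite transition
system is equivalent to a finite implementation of a given architecture.

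The contribution of this paper is that this problem is undecidable for
bisimilarity, both for products (Theorem~\ref{thm:product}) and for nets
(Theorem~\ref{thm:net}). Each proof uses one fixed architecture with three
components, and each establishes a gap. The positive instances have a finite
implementation. The negative instances for products have none even up to the
failures equivalence of CSP, however large the components. The negative
instances for nets are not bisimilar to any Petri net that keeps independent
actions apart, even an unsafe or infinite one. For products of two components I
give a decision procedure (Theorem~\ref{thm:two}).

\begin{table}[t]
\caption{The implementability problem under various correctness criteria}
\label{tab:overview}
\centering
\begin{tabular}{|l|l|l|}
\hline
\emph{Criterion} & \emph{Products} & \emph{Nets}\\
\hline
isomorphism & decidable (known) & decidable (known)\\
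trace equivalence & decidable (known) & decidable (known)\\
bisimilarity, deterministic implementation & decidable (known) & decidable (known)\\
\hline
failures equivalence, three components & \textbf{undecidable} & not settled here\\
bisimilarity, two components & \textbf{decidable} & not settled here\\
bisimilarity, three components & \textbf{undecidable} & \textbf{undecidable}\\
\hline
\end{tabular}
\end{table}

\subsection{Earlier results}

Table~\ref{tab:overview} places these theorems among the known ones. Up to
isomorphism, implementability is decided with the theory of regions
\cite{Mo98,CMT99}. Up to trace equivalence it is decided by projecting on the
components in the case of products, and through Zielonka's theorem \cite{Zi87}
in the case of nets. See \cite{Mu02} for a survey and \cite{HS05} for the
complexities.

Castellani, Mukund and Thiagarajan \cite{CMT99} posed the problem for
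bisimilarity, and solved it for deterministic products. Mukund \cite{Mu02}
treats deterministic implementations of both kinds. Both papers leave the
general case open, and to my knowledge it has remained so.

Two undecidability theorems come close to Theorem~\ref{thm:net}. Hirsch,
Hodkinson and Kurucz \cite{HHK02} proved that it is undecidable whether a finite
Kripke frame validates the product logic
$\mathbf{K}\times\mathbf{K}\times\mathbf{K}$. When the three modalities are read
as independent actions, this is essentially a question about implementations
with \emph{infinite} components. The problem of \cite{CMT99,Mu02} asks for
finite ones. Gimbert \cite{Gi22} proved that the control problem for
asynchronous automata is undecidable, using six components. A controller,
however, may pick one of the options it is allowed. A bisimilar implementation
has to offer all of them.

\subsection{Hidden choices}

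The last point is the main obstacle. A specification up to bisimilarity fixes
everything that can be observed. A reduction therefore needs decisions that an
implementation is forced to make, that constrain each other, and that leave no
mark on its behaviour.

For products, such a decision is \emph{who resolves a choice}. Suppose two
components jointly make an internal choice between two actions. Exactly one of
them has to make it, for if both do they may disagree and deadlock. No observer
can see which one it is. This yields one hidden bit for each local history. A
third component determines which pairs of histories are compared.

In a net this trick is useless, as partners can coordinate their choices. There
I attach a bit to each \emph{pair} of histories of two independent components.
It is displayed only after being added to masks that the two components choose
nondeterministically. Hence all visible outcomes occur, whatever the hidden bit
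is. A single move of a third component reveals enough about the masks to enforce
linear equations between the hidden bits.

Making two ignorant parties agree along a chain of machine configurations is a
known method. It occurs in distributed synthesis \cite{PR90} and decentralised
observation \cite{Tr04}, and in the form closest to mine in the consensus games
of \cite{BB15} and the colouring problems of \cite{BFM23}. Hiding parities by
local symmetries is the idea of Cai, F\"urer and Immerman \cite{CFI92}. What is
new here are the two mechanisms that enforce such constraints through a
specification that prescribes the behaviour completely.

\section{Products in CCSP}\label{sec:products}

A \emph{process graph} over a finite alphabet $A$ consists of a set of states,
an initial state, and a set of transitions $s\ar{a}s'$ with $a\in A$. A
\emph{bisimulation} is a relation between states such that each transition from
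one of two related states is matched by an equally labelled transition from the
other, with related targets. Two states are \emph{bisimilar} if a bisimulation
relates them, and two graphs are bisimilar if their initial states are.

A state \emph{refuses} $Y\subseteq A$ if it has no transition with a label in
$Y$. A graph \emph{can refuse $Y$ after} $\theta\in A^*$ if some path labelled
$\theta$ leads from its initial state to such a state. Two graphs are
\emph{failures equivalent} \cite{BHR84} if they can refuse the same sets after
the same words. Taking $Y=\emptyset$ shows that they then have the same traces.
Bisimilar graphs are failures equivalent.

\begin{definition}\rm
An \emph{architecture} is a tuple $\Arch=(A_1,\dots,A_n)$ of finite alphabets.
Two actions are \emph{independent} if no $A_i$ contains both.

Let $P_i$ be a process graph over $A_i$, for $i=1,\dots,n$. The \emph{product}
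$P_1\|\cdots\|P_n$ is the graph over $\bigcup_i A_i$ whose states are tuples of
states of the $P_i$, starting from the tuple of initial states. It has a
transition $(s_1,\dots,s_n)\ar{a}(s'_1,\dots,s'_n)$ iff $s_i\ar{a}s'_i$ for all
$i$ with $a\in A_i$, and $s_i=s'_i$ for all other $i$.
\end{definition}
This is the interleaving semantics of the parallel composition of CCSP
\cite{Old91,vG15}. Up to bisimilarity, the finite graphs are the processes that
can be written with inaction, prefixing, choice and finite guarded recursive
specifications. The following is immediate by induction on $\theta$.

\begin{observation}\rm\label{obs:product}
A product can reach $(s_1,\dots,s_n)$ by the word $\theta$ iff each $P_i$ can
reach $s_i$ by the projection of $\theta$ on $A_i$.
\end{observation}

A deterministic automaton is always taken to have a transition for each state
and letter. It may be infinite, unless stated otherwise.

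\section{Petri nets}\label{sec:nets}

A \emph{net} has a set of places, a set of transitions labelled with actions,
and an initial marking $M_0$. Markings are multisets of places. Each transition
$t$ has multisets ${}^\bullet t$ and $t^\bullet$ of pre- and postplaces; these
places are \emph{adjacent} to $t$. If ${}^\bullet t\leq M$ then $t$ can fire
from $M$, yielding $M-{}^\bullet t+t^\bullet$. The \emph{case graph} of a net
has the reachable markings as states and the firings as transitions, each
carrying the label of the transition fired. I call a net bisimilar to a process
graph if its case graph is.

\begin{definition}\rm
Let $\Arch=(A_1,\dots,A_n)$ be an architecture. A net \emph{respects} $\Arch$ if
no place is adjacent to two transitions with independent labels.

It is an \emph{$\Arch$-net} if its places are partitioned into sets
$S_1,\dots,S_n$ such that
\begin{itemize}
\item $M_0$ has exactly one token in each $S_i$, and
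\item a transition labelled $a$ takes one token from $S_i$ and puts one token in
  $S_i$ when $a\in A_i$, and is not adjacent to any place of $S_i$ otherwise.
\end{itemize}
\end{definition}
An $\Arch$-net is safe and respects $\Arch$. Its reachable markings can be
written as tuples of places, one from each $S_i$. The finite $\Arch$-nets are
the synchronously communicating systems of \cite{Mu02}.

\begin{observation}\rm\label{obs:net}
Let a net respect an architecture in which $a$, $b$ and $c$ are pairwise
independent. Let $\pi$, $\rho$ and $\zeta$ be finite sequences of transitions
labelled $a$, $b$ and $c$, respectively, each of which can fire from $M_0$. Then
all their interleavings can fire, and lead to the same marking
$M(\pi,\rho,\zeta)$. An $a$-transition $t$ can fire from this marking iff
$\pi t$ can fire from $M_0$, and likewise for $b$ and $\rho$.
\end{observation}
The reason is that the three kinds of transitions read and change disjoint sets
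of places.

\section{A rewriting system}\label{sec:rewriting}

Both reductions start from a deterministic Turing machine $\TM$, run on an empty
one-way infinite tape. It has a tape alphabet $\Gamma$ with blank $\Box$, a
transition function $\delta$, and three distinct states $q_0$, $q_{\rm acc}$ and
$q_{\rm rej}$. The last two have no outgoing transitions; $\TM$ \emph{accepts}
or \emph{rejects} if it reaches them. Each transition moves the head. Without
loss of generality $\TM$ never writes $\Box$, as it can write a second symbol
that it treats as a blank.

Two classes are \emph{recursively inseparable} if no decidable class contains
the one and is disjoint from the other. It is a standard fact that the accepting
and the rejecting machines are recursively inseparable \cite{Ro67}.

I let $\TM$ act on words, one letter at a time. Let $\Delta$ consist of $\Gamma$
together with letters $\hd{q,s}$ and $\hd{q,s}'$ for all states $q$ and all
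$s\in\Gamma$. For all $r\in\Gamma$ there are rules
\[
\begin{array}{l@{\qquad}l}
\hd{q,s}\,r \;\to\; \hd{q,s}\,\hd{\bar q,r}' \;\to\; \bar s\,\hd{\bar q,r}'
 & \mbox{if } \delta(q,s)=(\bar q,\bar s,\mathit{right}),\\[2pt]
r\,\hd{q,s} \;\to\; \hd{\bar q,r}'\,\hd{q,s} \;\to\; \hd{\bar q,r}'\,\bar s
 & \mbox{if } \delta(q,s)=(\bar q,\bar s,\mathit{left}),\\[2pt]
\hd{q,r}' \;\to\; \hd{q,r} & \mbox{for every state } q.
\end{array}
\]
A \emph{step} has the form $yhz\to yh'z$, where $h\to h'$ is a rule and
$y,z\in\Gamma^*$. Each word has at most one successor. Each step overwrites
exactly one letter, and the new letter is not $\Box$. Let
\[
\Init=\hd{q_0,\Box}\,\Box^* \qquad\mbox{and}\qquad
\Acc=\Gamma^*\,\{\hd{q_{\rm acc},s}\mid s\in\Gamma\}\,\Gamma^* .
\]
These sets are disjoint, and the words in $\Acc$ have no successor. Let $X$ be
the set of words that are connected to a word in $\Init$ by steps taken in
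either direction.

\begin{lemma}\rm\label{lem:rewriting}
\begin{enumerate}
\item If $\TM$ accepts, every sufficiently long word in $\Init$ rewrites to a
  word in $\Acc$.
\item If $\TM$ does not accept, then $X\cap\Acc=\emptyset$.
\item If $\TM$ rejects, then $X$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
The run from the initial word of length $n$ simulates $\TM$, with three steps
per transition, until $\TM$ halts or tries to leave the first $n$ cells. This
gives 1.

As successors are unique, a word $z$ without successor is connected to a word
$w$ iff the run from $w$ ends in $z$. If $\TM$ does not accept, no run from an
initial word ends in $\Acc$. This gives 2.

Now let $\TM$ reject, visiting only the first $N$ cells. The run from the
initial word of length $n$ ends in a word $z_n$. Steps preserve length, so the
set $X_n$ of words of length $n$ in $X$ consists of the words whose run ends in
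$z_n$. For $n\geq N$ one has $z_n=z_N\Box^{n-N}$. After a step, none of the
positions matched by its rule holds a blank, and none will ever hold one again.
Hence a run ending in $z_n$ applies rules within the first $N$ positions only,
and has blanks in the other positions throughout. It is thus a run ending in
$z_N$, padded with blanks. Conversely, each such padded run ends in $z_n$. So
$X_n=X_N\Box^{n-N}$, and $X=\bigcup_{n<N}X_n\cup X_N\Box^*$ is regular.
\qed
\end{proof}

\section{Implementability by products is undecidable}\label{sec:three}

In this section the architecture is
\[
\Arch_1=\big(\{a_0,a_1,g,e,f\},\;\{b_0,b_1,g,e,f\},\;\{a_0,a_1,b_0,b_1,g\}\big).
\]
Encode the letters of $\Delta$ by distinct nonempty bit strings of equal length.
Write $a(w)$ for the code of $w\in\Delta^*$ spelled with $a_0,a_1$, and $b(w)$
for its code spelled with $b_0,b_1$. For $|w|=|w'|$, let $w\otimes w'$ be the
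word that alternates the letters of $a(w)$ and $b(w')$, starting with the
former. Define
\[
\begin{array}{l}
D=\{w\otimes w' \mid w=w' \mbox{ or } w\to w'\},\\[2pt]
U=\{w\otimes w' \mid w\in\Acc,\ w'\in\Init,\ |w|=|w'|\}.
\end{array}
\]
These languages are disjoint. They are regular, since a step is a local change.
From $\TM$ one can compute a finite deterministic automaton $C$ over
$\{a_0,a_1,b_0,b_1\}$ such that the state reached by a word tells whether it is
in $D$, in $U$, or in neither. Accordingly I speak of $D$-states and $U$-states.

\begin{definition}\rm
The process graph $G_\TM$ extends $C$ with the four CCSP processes $e0$, $f0$,
$e0+f0$ and $0$, with their usual transitions. Each $D$-state has
$g$-transitions to $e0$ and to $f0$. Each $U$-state has a $g$-transition to
$e0+f0$.
\end{definition}
So after a word in $D$ the action $g$ leads to an internal choice between $e$
and $f$, and after a word in $U$ it leads to an external choice.

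\begin{proposition}\rm\label{prop:product-no}
If $\TM$ accepts, then no product over $\Arch_1$ is failures equivalent to
$G_\TM$.
\end{proposition}
\begin{proof}
Suppose $P_1\|P_2\|P_3$ is failures equivalent to $G_\TM$. Let $x(w)=1$ if $P_1$
can refuse $\{e\}$ or $\{f\}$ after $a(w)g$, and $x(w)=0$ otherwise. Define
$y(w)$ in the same way from $P_2$ and $b(w)g$.

Let $\theta=w\otimes w'\in D\cup U$. Then $\theta g$ is a trace of the product.
By Observation~\ref{obs:product}, any state that $P_1$ can reach by $a(w)g$
occurs after $\theta g$ in combination with any state that $P_2$ can reach by
$b(w')g$, and no other states of $P_1$ or $P_2$ occur. The component $P_3$ has
no say in $e$ and $f$.

If $\theta\in U$, the product can refuse neither $\{e\}$ nor $\{f\}$ after
$\theta g$. Hence
\begin{equation}\label{eq:unit}
x(w)=y(w')=0 .
\end{equation}

If $\theta\in D$, the product can refuse $\{e\}$ after $\theta g$, and also
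$\{f\}$, but not $\{e,f\}$. So one of $P_1,P_2$ can refuse $\{e\}$ at this
point, and one of them can refuse $\{f\}$. It cannot be that one refuses $\{e\}$
and the other $\{f\}$, for then together they would refuse $\{e,f\}$. Thus one
component can refuse each of the two actions, and the other can refuse neither.
Hence
\begin{equation}\label{eq:differ}
x(w)\neq y(w') .
\end{equation}

Applying (\ref{eq:differ}) to $w\otimes w$ gives $y(w)=1-x(w)$ for all $w$.
Applying it to a step $w\to w'$ then gives $x(w)=x(w')$. By
Lemma~\ref{lem:rewriting} some $w_0\in\Init$ rewrites to some $w_1\in\Acc$, so
$x(w_0)=x(w_1)$. But $w_1\otimes w_0\in U$, so (\ref{eq:unit}) yields $x(w_1)=0$
and $y(w_0)=0$, that is, $x(w_0)=1$. This is a contradiction.
\qed
\end{proof}

\begin{proposition}\rm\label{prop:product-yes}
If $\TM$ does not accept, then $G_\TM$ is bisimilar to a product over $\Arch_1$.
If $\TM$ rejects, the components can be chosen finite.
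\end{proposition}
\begin{proof}
Take deterministic automata for $\{a(w)\mid w\in X\}$ and
$\{b(w)\mid w\in\Delta^*\setminus X\}$, over $\{a_0,a_1\}$ and $\{b_0,b_1\}$
respectively. If $\TM$ rejects they can be chosen finite, by
Lemma~\ref{lem:rewriting}. Turn them into $P_1$ and $P_2$ by giving each final
state $g$-transitions to $e0$ and $f0$, and each other state a $g$-transition to
$e0+f0$. Let $P_3$ be $C$, with a $g$-transition to $0$ from each $D$-state and
each $U$-state.

Until $g$ occurs the product is deterministic, and it offers the same actions as
the state of $G_\TM$ reached by the same word. After $g$, the component $P_3$
blocks everything except $e$ and $f$. It remains to compare the $g$-successors.

After $w\otimes w'\in D$ one has $w\in X$ iff $w'\in X$. So exactly one of
$P_1,P_2$ is in a final state. That one moves to $e0$ or to $f0$, and the other
to $e0+f0$. The two resulting states are bisimilar to $e0$ and $f0$.

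After $w\otimes w'\in U$ one has $w'\in X$, and $w\notin X$ by
Lemma~\ref{lem:rewriting}. So neither component is in a final state, and the
only successor is bisimilar to $e0+f0$.
\qed
\end{proof}

The graph $G_\TM$ is computable from $\TM$. So the inseparability of accepting
and rejecting machines yields the first main result.

\begin{theorem}\rm\label{thm:product}
The following classes of finite process graphs are recursively inseparable:
\begin{itemize}
\item those that are bisimilar to a product over $\Arch_1$ with finite
  components;
\item those that are not failures equivalent to any product over $\Arch_1$.
\end{itemize}
Hence implementability by products is undecidable for every equivalence between
bisimilarity and failures equivalence.
\end{theorem}
Among these equivalences are readiness, failure trace, ready trace and ready
simulation equivalence \cite{vG01}.

\section{Products of two components}\label{sec:two}

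With two components there is no third party to decide which local histories
meet. They meet exactly when they agree on the shared actions. I show that this
makes finite components of bounded size sufficient.

Let $\sim_0$ relate all states. Let $s\sim_{j+1}t$ if each transition from
either state is matched by an equally labelled transition from the other, with
targets related by $\sim_j$. The following facts are standard, and follow by
induction on $j$. Each $\sim_j$ is an equivalence that contains bisimilarity and
$\sim_{j+1}$, and is preserved by $\|$. Over an alphabet of at most $\ell$
actions it has at most $\tau_j$ classes, where $\tau_0=1$ and
$\tau_{j+1}=2^{\ell\tau_j}$. On a graph with $r$ states, $\sim_r$ and
$\sim_{r+1}$ coincide. The next lemma is a form of the criterion of
\cite{JKM01}.

\begin{lemma}\rm\label{lem:local}
Let $G$ have $r$ states. Suppose that the initial states of $P$ and $G$ are
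related by $\sim_r$, and that each reachable state of $P$ is related by
$\sim_{r+1}$ to some state of $G$. Then $P$ and $G$ are bisimilar.
\end{lemma}
\begin{proof}
Relate a reachable state $s$ of $P$ to a state $t$ of $G$ if $s\sim_r t$. For
such a pair, take $t'$ in $G$ with $s\sim_{r+1}t'$. Then $t'\sim_r t$, so
$t'\sim_{r+1}t$, so $s\sim_{r+1}t$. Hence the relation is a bisimulation.
\qed
\end{proof}

\begin{theorem}\rm\label{thm:two}
Let $G$ have $r$ states, and let $\tau=\tau_{r+1}$ for $\ell=|A_1\cup A_2|$. If
$G$ is bisimilar to a product over $(A_1,A_2)$, then it is bisimilar to one
whose components have at most $\tau\cdot 4^{\tau}$ states. Hence
implementability up to bisimilarity by products of two components is decidable.
\end{theorem}
\begin{proof}
Let $P_1\|P_2$ be bisimilar to $G$, and let $B=A_1\cap A_2$. For $w\in B^*$, let
$S_i(w)$ be the set of states that $P_i$ can reach by a word whose projection on
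$B$ is $w$. Two words over $A_1$ and $A_2$ with the same projection on $B$ are
the projections of a single word. So by Observation~\ref{obs:product} each pair
in $S_1(w)\times S_2(w)$ is reachable, and thus bisimilar to a state of $G$.

Write $\bar s$ for the $\sim_{r+1}$-class of $s$. The \emph{profile} $Z(w)$ is
the pair $(Z_1,Z_2)$ with $Z_i=\{\bar s\mid s\in S_i(w)\}$. There are at most
$4^\tau$ profiles. For each profile $Z$ that occurs, choose a word $w_Z$ with
$Z(w_Z)=Z$. For each $\kappa\in Z_i$, choose a state
$s_i(\kappa,Z)\in S_i(w_Z)$ of class $\kappa$.

Let $P'_i$ have the states $(\kappa,Z)$ with $\kappa\in Z_i$. Its initial state
pairs the class of the initial state of $P_i$ with $Z(\varepsilon)$. For each
transition $s_i(\kappa,Z)\ar{a}s'$ of $P_i$ it has a transition
\[
(\kappa,Z)\ar{a}(\bar s',Z'), \qquad\mbox{where } Z'=
\begin{cases} Z(w_Za) & \mbox{if } a\in B,\\ Z & \mbox{otherwise.}\end{cases}
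\]
In both cases $\bar s'\in Z'_i$, so the target is a state of $P'_i$.

I claim that $(\kappa,Z)\sim_j s_i(\kappa,Z)$ for all $j\leq r+1$. This is
trivial for $j=0$. If it holds for some $j\leq r$, then the targets of
corresponding transitions satisfy
$(\bar s',Z')\sim_j s_i(\bar s',Z')\sim_{r+1}s'$, so it holds for $j+1$.

In a reachable state of $P'_1\|P'_2$ both components hold the same profile $Z$,
because they update it in the same way, and only on shared actions. By the
claim, such a state is related by $\sim_{r+1}$ to a pair in
$S_1(w_Z)\times S_2(w_Z)$, and hence to a state of $G$. Likewise the initial
state of $P'_1\|P'_2$ is related by $\sim_{r+1}$ to that of $P_1\|P_2$, and
hence to that of $G$. By Lemma~\ref{lem:local}, $P'_1\|P'_2$ is bisimilar to
$G$.

To decide implementability it now suffices to try all components within the
bound.
\qed
\end{proof}

\section{Parity systems}\label{sec:parity}

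This section prepares for the reduction to nets. It restates the rewriting
system as a system of linear equations over $\Bit=\{0,1\}$, with unknowns
indexed by pairs of words. From here on, bits are added modulo 2. I write $u^-$
for a nonempty word $u$ without its last letter, and $v^R$ for the reverse of
$v$.

\begin{definition}\rm
A \emph{parity system} consists of a finite deterministic automaton over an
alphabet $\Sigma$, with a set $K$ of states that are all reachable, and a
partial function $\omega$ from $K\times K$ to $\Bit$. Write $[u]$ for the state
reached by $u$, and $k\sigma$ for the successor of $k$ under the letter
$\sigma$. It is required that
\begin{itemize}
\item $[u]$ determines the parity of $|u|$, and
\item $\omega([u],[v])$ is defined only if $u$ and $v$ are nonempty and
  $|u|+|v|$ is odd.
\end{itemize}
The pairs $(u,v)$ and $([u],[v])$ are called \emph{even} or \emph{odd} according
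to $|u|+|v|$, and \emph{active} if $\omega([u],[v])$ is defined. A
\emph{solution} assigns a bit $x(u,v)$ to each even pair of words, such that for
each active pair $(u,v)$
\begin{equation}\label{eq:parity}
x(u,v^-)+x(u^-,v)=\omega([u],[v]).
\end{equation}
It is \emph{regular} if $x(u,v)$ depends only on the states that $u$ and $v$
reach in some finite deterministic automaton.
\end{definition}

\begin{lemma}\rm\label{lem:parity}
From $\TM$ one can compute a parity system that has a solution iff $\TM$ does
not accept, and has a regular solution if $\TM$ rejects.
\end{lemma}
\begin{proof}
Let $\Sigma$ be $\Delta$ with two fresh letters $\mathtt{0}$ and $\mathtt{1}$.
Give a \emph{weight} to the following pairs of words over $\Sigma$, where
$w,w'\in\Delta^*$ and $i\in\{\mathtt{0},\mathtt{1}\}$, and to no others:
\[
\begin{array}{l@{\quad}l@{\qquad}l}
(W,W) & \mbox{for any } W\in\Sigma^* & \mbox{has weight } 0,\\
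(iw,iw') & \mbox{with } w\to w' & \mbox{has weight } 0,\\
(\mathtt{0}w,\mathtt{1}w) & \mbox{with } w\in\Acc & \mbox{has weight } 0,\\
(\mathtt{0}w,\mathtt{1}w) & \mbox{with } w\in\Init & \mbox{has weight } 1.
\end{array}
\]
The two words of such a pair differ in at most one position. For
$\sigma,\sigma'\in\Sigma$ and $|u|+|v|$ odd, let $\omega([u\sigma],[v\sigma'])$
be the weight of $(u\sigma v^R,\,u\sigma'v^R)$, if it has one. Leave $\omega$
undefined elsewhere.

This requires a suitable automaton. For each weight, the words
$u\,(\sigma,\sigma')\,v^R$ for which that weight is obtained form a regular
language. Let $h$ be a morphism into a finite monoid that recognises both
languages. Let $[\varepsilon]$ be a state of its own, and let $[u\sigma]$ record
$\sigma$, $h(u)$, $h(u^R)$ and the parity of $|u|$. This is a finite
deterministic automaton for which $\omega$ is well defined.

For $W=W'$, equation (\ref{eq:parity}) reads $x(u\sigma,v)=x(u,v\sigma)$. These
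equations say precisely that $x(u,v)$ depends only on the word $uv^R$. So a
solution amounts to a bit $x(W)$ for each word $W$ of even length, such that
$x(W)+x(W')$ is the weight of $(W,W')$ whenever there is one.

If $\TM$ accepts, Lemma~\ref{lem:rewriting} gives a word $w_0\in\Init$ of odd
length that rewrites to some $w_1\in\Acc$. A solution would satisfy
$x(\mathtt{0}w_0)=x(\mathtt{0}w_1)=x(\mathtt{1}w_1)=x(\mathtt{1}w_0)$, as well
as $x(\mathtt{0}w_0)\neq x(\mathtt{1}w_0)$. So there is none.

If $\TM$ does not accept, put $x(W)=1$ iff $W\in\mathtt{1}X$. This is a
solution, since $X$ is closed under steps in both directions, contains $\Init$
and is disjoint from $\Acc$. If $\TM$ rejects, $\mathtt{1}X$ is regular. Then
$x(u,v)$ depends only on the images of $u$ and $v^R$ in its syntactic monoid, so
the solution is regular.
\qed
\end{proof}

\section{Implementability by nets is undecidable}\label{sec:undecidable}

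In this section the architecture is
\[
\Arch_2=\big(\{a,d\},\;\{b,d\},\;\{c,d\}\big).
\]
Each of the three components has one private action, and there is one joint
action. Fix a parity system. In the specification below, a sequence of $a$s
builds a word $u$ and a sequence of $b$s builds a word $v$, the letters being
chosen nondeterministically. The action $c$ occurs at most once. The action $d$
only serves to make the states distinguishable.

\begin{definition}\rm\label{df:spec}
The process graph $H$ has the following \emph{proper} states, for all
$k,k'\in K$ and all bits $m,n,p,q$. The \emph{lower} states are
\[
\begin{array}{l@{\qquad}l}
\lo{k,k';m} & \mbox{if $(k,k')$ is even,}\\
\lo{k,k';n} & \mbox{if $(k,k')$ is odd but not active,}\\
\lo{k,k';n,m} & \mbox{if $(k,k')$ is active.}
\end{array}
\]
The \emph{upper} states are $\up{k,k';p,q}$. Call $(k,k')$ the \emph{index} of
these states. The initial state is $\lo{[\varepsilon],[\varepsilon];0}$. The
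transitions are as follows, for each $\sigma\in\Sigma$.
\begin{enumerate}
\item[(H1)] A lower state with index $(k,k')$ has an $a$-transition to each
  lower state with index $(k\sigma,k')$, subject to one restriction. If
  $(k\sigma,k')$ is active, then
  $\lo{k,k';m_0}\ar{a}\lo{k\sigma,k';n,m}$ requires $m=m_0$.
\item[(H2)] A lower state with index $(k,k')$ has a $b$-transition to each lower
  state with index $(k,k'\sigma)$, subject to one restriction. If
  $(k,k'\sigma)$ is active, then
  $\lo{k,k';m_0}\ar{b}\lo{k,k'\sigma;n,m}$ requires
  $m+n+\omega(k,k'\sigma)=m_0$.
\item[(H3)] A lower state with index $(k,k')$ has a $c$-transition to
  $\up{k,k';p,q}$ for all $p,q$ if $(k,k')$ is even, and for all $p,q$ with
  $p+q=n$ if it is odd. Here $n$ is the first bit of the lower state.
\item[(H4)] $\up{k,k';p,q}\ar{a}\up{k\sigma,k';p',q}$ and
  $\up{k,k';p,q}\ar{b}\up{k,k'\sigma;p,q'}$, for all $p',q'$.
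\item[(H5)] Number the proper states $1,\dots,J$, and add \emph{countdown}
  states $\underline{0},\dots,\underline{J}$. The proper state with number $j$
  has a $d$-transition to $\underline{j}$, and
  $\underline{j}\ar{d}\underline{j-1}$ for $j\geq 1$.
\end{enumerate}
\end{definition}
By (H5) no two proper states are bisimilar, as they allow different numbers of
consecutive $d$s.

Think of the bit of an even state as $x(u,v)$. By (H1) and (H2), the bit $n$ of
an active state is the amount by which (\ref{eq:parity}) is violated. By (H3)
and (H4), this bit is the sum of a contribution $p$ that $b$ cannot change and a
contribution $q$ that $a$ cannot change. The first component can always make
$p=0$, and the second $q=0$. This is how a net gives away a solution.

\begin{proposition}\rm\label{prop:net-no}
If $H$ is bisimilar to a net that respects $\Arch_2$, then the parity system has
a solution.
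\end{proposition}
\begin{proof}
Each marking $M$ that is reachable without $d$ is bisimilar to exactly one
proper state $\varphi(M)$. For the actions $a$, $b$ and $c$, the map $\varphi$
sends firings to transitions of $H$, and each transition from $\varphi(M)$ is
the image of a firing from $M$. I use the notation of
Observation~\ref{obs:net}.

By (H3) there is a $c$-transition $z$ with
$\varphi(M(\varepsilon,\varepsilon,z))=\up{[\varepsilon],[\varepsilon];0,0}$.
Using (H4), choose for each $u\in\Sigma^*$ a sequence $\pi_u$ of
$a$-transitions, with $\pi_\varepsilon$ empty and $\pi_{u\sigma}$ extending
$\pi_u$ by one transition, such that
\[
\varphi(M(\pi_u,\varepsilon,z))=\up{[u],[\varepsilon];0,0}.
\]
In the same way choose sequences $\rho_v$ of $b$-transitions such that
\[
\varphi(M(\varepsilon,\rho_v,z))=\up{[\varepsilon],[v];0,0}.
\]
The marking $M(\pi_u,\rho_v,z)$ can be reached from the first of these markings
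by $b$-transitions, and from the second by $a$-transitions. So (H4) gives
\[
\varphi(M(\pi_u,\rho_v,z))=\up{[u],[v];0,0}.
\]
Let $\xi(u,v)=\varphi(M(\pi_u,\rho_v,\varepsilon))$. This state has a
$c$-transition to $\up{[u],[v];0,0}$. By (H3) it is a lower state with index
$([u],[v])$, and its bit $n$ is $0$ if $(u,v)$ is odd.

For even $(u,v)$, let $x(u,v)$ be the bit of $\xi(u,v)$. For active $(u,v)$,
write $\xi(u,v)=\lo{[u],[v];0,m}$. Now $\xi(u^-,v)\ar{a}\xi(u,v)$, so (H1) gives
$x(u^-,v)=m$. Also $\xi(u,v^-)\ar{b}\xi(u,v)$, so (H2) gives
$x(u,v^-)=m+\omega([u],[v])$. Adding the two yields (\ref{eq:parity}).
\qed
\end{proof}

For the converse, a net must produce \emph{all} transitions of $H$, including
those with $n=1$ and those that show the wrong value of $x$. This is what the
masks are for.

\begin{proposition}\rm\label{prop:net-yes}
If the parity system has a solution, then $H$ is bisimilar to an $\Arch_2$-net.
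If it has a regular solution, this net can be chosen finite.
\end{proposition}
\begin{proof}
Let $x$ be a solution. Adding a constant to $x$ preserves (\ref{eq:parity}), so
I may assume $x(\varepsilon,\varepsilon)=0$. Take a deterministic automaton such
that $x(u,v)$ depends only on the states reached by $u$ and $v$. It is finite if
$x$ is regular, and otherwise the set of all words will do. Let $\fine{u}$
record $[u]$, the state of this automaton after $u$ and, if $u\neq\varepsilon$,
its state after $u^-$. Then $\fine{u\sigma}$ is determined by $\fine{u}$ and
$\sigma$. Moreover $\fine{u}$ and $\fine{v}$ determine $x(u,v)$ if $(u,v)$ is
even, and $x(u^-,v)$ if it is active.

\paragraph{The net.}
The first component has places $(\fine{u},\alpha,p)$, with bits $\alpha$ and
$p$. Here $\alpha$ is its mask and $p$ the last change made to the mask. The
second component has places $(\fine{v},\beta,q)$, kept disjoint from these. The
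third has a place $\bot$ and four places $(\gamma_0,\gamma_1)\in\Bit\times\Bit$.
Initially the first two components are in $(\fine{\varepsilon},0,0)$ and the
third is in $\bot$. The private transitions are, for all
$\sigma,p',q',\gamma_0,\gamma_1$,
\[
\begin{array}{r@{\;}c@{\;}l}
(\fine{u},\alpha,p) &\ar{a}& (\fine{u\sigma},\alpha+p',p'),\\
(\fine{v},\beta,q) &\ar{b}& (\fine{v\sigma},\beta+q',q'),\\
\bot &\ar{c}& (\gamma_0,\gamma_1).
\end{array}
\]
Consider a marking $M$ whose first two tokens are on $(\fine{u},\alpha,p)$ and
$(\fine{v},\beta,q)$. If its third token is on $\bot$, let
\[
\varphi(M)=\begin{cases}
\lo{[u],[v];\ \alpha+\beta+x(u,v)} & \mbox{if $(u,v)$ is even,}\\
\lo{[u],[v];\ p+q} & \mbox{if $(u,v)$ is odd but not active,}\\
\lo{[u],[v];\ p+q,\ \alpha+p+\beta+x(u^-,v)} & \mbox{if $(u,v)$ is active.}
\end{cases}
\]
If its third token is on $(\gamma_0,\gamma_1)$, let
\[
\varphi(M)=\up{[u],[v];\ p+\gamma_{|u|},\ q+\gamma_{|v|+1}},
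\]
with the subscripts read modulo 2.

Finally, give each component countdown places $0,\dots,J$. For each $M$ as
above, add a $d$-transition that consumes $M$ and marks the three places $j$,
where $j$ is the number of $\varphi(M)$. For $j\geq1$, add a $d$-transition from
the three places $j$ to the three places $j-1$. Let $\varphi$ map the marking of
the three places $j$ to $\underline{j}$. The result is an $\Arch_2$-net, and it
is finite if $x$ is regular.

\paragraph{The bisimulation.}
The map $\varphi$ sends the initial marking to the initial state. I show that,
for each action, it maps the successors of $M$ onto the successors of
$\varphi(M)$. Then its graph is a bisimulation. For $d$ this holds by
construction, and countdown markings allow no other action.

Let the third token be on $\bot$. Consider the two $a$-transitions for a given
letter $\sigma$, one for each value of $p'$.
\begin{itemize}
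\item If $(u\sigma,v)$ is even, the new bit $\alpha+p'+\beta+x(u\sigma,v)$ takes
  both values.
\item If $(u\sigma,v)$ is odd, the new bit $n=p'+q$ takes both values.
\item If it is moreover active, the second bit is
  $(\alpha+p')+p'+\beta+x(u,v)=\alpha+\beta+x(u,v)$, which is the bit of
  $\varphi(M)$.
\end{itemize}
So the targets are exactly those of (H1).

Next consider the two $b$-transitions for $\sigma$. As before, the first bit of
the target takes both values. If $(u,v\sigma)$ is active, the two bits of the
target are $n=p+q'$ and $m=\alpha+p+\beta+q'+x(u^-,v\sigma)$. Hence
\[
m+n+\omega([u],[v\sigma])
=\alpha+\beta+x(u^-,v\sigma)+\omega([u],[v\sigma])
=\alpha+\beta+x(u,v),
\]
by (\ref{eq:parity}) for the pair $(u,v\sigma)$. This is the bit of
$\varphi(M)$. As (H2) allows one value of $m$ for each value of $n$, the targets
are exactly those of (H2).

Now consider the four $c$-transitions. If $(u,v)$ is even, the subscripts $|u|$
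and $|v|+1$ differ, so all four pairs of bits arise. If $(u,v)$ is odd, they are
equal, so one obtains the two pairs with sum $p+q=n$. This is (H3).

Lastly, let the third token be on $(\gamma_0,\gamma_1)$. The $a$-transitions for
$\sigma$ give the first bit both values and leave the second unchanged. The
$b$-transitions do the opposite. This is (H4). Neither $M$ nor $\varphi(M)$
allows $c$.
\qed
\end{proof}

Let $H_\TM$ be the graph $H$ for the parity system of Lemma~\ref{lem:parity}. It
is finite and computable from $\TM$. If $\TM$ rejects, it is bisimilar to a
finite $\Arch_2$-net. If $\TM$ accepts, it is not bisimilar to any net that
respects $\Arch_2$. This proves the second main result.

\begin{theorem}\rm\label{thm:net}
The following classes of finite process graphs are recursively inseparable:
\begin{itemize}
\item those that are bisimilar to a finite $\Arch_2$-net;
\item those that are not bisimilar to any net that respects $\Arch_2$.
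\end{itemize}
Hence implementability up to bisimilarity by safe nets, or asynchronous
automata, is undecidable, already for three components and four actions.
\end{theorem}

\section{Finite and infinite implementations}\label{sec:finite}

In this section an \emph{implementation} is either a product over $\Arch_1$ or
an $\Arch_2$-net, bisimilar to the given graph. Each statement holds for both
readings. By Theorems~\ref{thm:product} and~\ref{thm:net} it is undecidable
whether a finite graph has a finite implementation, and also whether it has any
implementation. Moreover, both parts of Theorem~\ref{thm:two} that go beyond
decidability fail.

\begin{corollary}\rm\label{cor:finite}
\begin{enumerate}
\item No computable function of a finite graph bounds the size of its smallest
  finite implementation, where it has one.
\item Some finite graph has an implementation, but no finite one.
\end{enumerate}
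\end{corollary}
\begin{proof}
Bisimilarity of finite graphs is decidable. So a computable bound would allow
one to decide finite implementability by trying all candidates. This gives 1.

For the same reason, the graphs with a finite implementation are recursively
enumerable. By Propositions~\ref{prop:product-no}--\ref{prop:net-yes} and
Lemma~\ref{lem:parity}, each of $G_\TM$ and $H_\TM$ has an implementation iff
$\TM$ does not accept. If 2 were false, the machines that do not accept would
therefore be recursively enumerable, and they are not.
\qed
\end{proof}

\section{Conclusion}

This paper answers the question of \cite{CMT99,Mu02} on distributed synthesis
modulo bisimulation in the negative, for both models considered there.
\begin{itemize}
\item It is undecidable whether a finite-state process is equivalent to a
  parallel composition of three processes with given alphabets, for any
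  equivalence between bisimilarity and failures equivalence, by
  Theorem~\ref{thm:product}.
\item For two processes and bisimilarity it is decidable, by
  Theorem~\ref{thm:two}.
\item It is undecidable whether a finite-state process is bisimilar to a Petri
  net with prescribed concurrency, by Theorem~\ref{thm:net}. This holds for
  every class of nets that contains the finite $\Arch_2$-nets and whose members
  respect $\Arch_2$.
\item Smallest implementations can be uncomputably large, or infinite, by
  Corollary~\ref{cor:finite}.
\end{itemize}
In particular, Zielonka's theorem has no counterpart for bisimilarity in which
the implementable behaviours are singled out by a decidable condition. The
semantics of \cite{Old91,vG15} meets retrievability and concurrency because it
reads the distribution off the syntax of a process. From the behaviour and the
intended concurrency alone, one cannot even decide whether a suitable net
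exists.

Two entries of Table~\ref{tab:overview} remain open: nets with two components,
and nets up to failures equivalence. The proof of Theorem~\ref{thm:net} needs
three pairwise independent actions, and it uses the branching structure of the
specification.

\end{document}
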